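\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}

\title{A solution of the Bhattacharya--Friedland--Peled problem\\ with an application to the least eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Rowlinson, conjectured by Brualdi and Hoffman, says that the spectral radius of an $m$-edge graph is maximized by a clique with at most one additional vertex. In 2008, Bhattacharya, Friedland and Peled posed the corresponding problem for subgraphs of $K_{p,q}$. In this paper, we solve it for all $p$, $q$ and $m$. We prove that every $m$-edge subgraph of $K_{p,q}$ with maximum spectral radius is a complete bipartite graph with at most one additional vertex. The original formulation excludes complete bipartite graphs, and Cheng, Liu and Weng showed that a second type of graph can then do better. We prove that there is no third type, and we identify all extremal graphs by an explicit arithmetic rule.

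As an application, we determine the graphs with $n$ vertices and $m$ edges whose least eigenvalue is minimum, for all $n$ and all $m\le n^2/4$. The proofs adapt the edge-spectral stability method of Li, Liu and Zhang, with exact inequalities in place of asymptotic estimates.
\end{abstract}

\section{Introduction}

One of the oldest questions in spectral graph theory is how large the eigenvalues of a graph can be when its number of edges is given. Let $\lambda(G)$ and $\lambda_{\min}(G)$ denote the largest and the least eigenvalue of the adjacency matrix $A_G$. Brualdi and Hoffman \cite{BH} conjectured, and Rowlinson \cite{Row} proved, that among graphs with $m$ edges, $\lambda(G)$ is maximized by a clique together with at most one further vertex. The variant for connected graphs of given order and size, due to Brualdi and Solheid \cite{BS}, was settled recently by Stevanovi\'c \cite{Ste}. Unless the order is prescribed, we identify graphs that differ only in isolated vertices.

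\subsection{The bipartite Brualdi--Hoffman problem}

A bipartite graph $G$ with $m$ edges satisfies
\begin{equation}\label{eq:sqrt}
\lambda^2(G)\le m,
\end{equation}
with equality exactly when $G$ is complete bipartite. Indeed, $m$ is the sum of the squared singular values of the biadjacency matrix. The problem becomes delicate when the two sides are bounded, because $K_{p,q}$ may contain no complete bipartite graph with $m$ edges. In matrix language, one asks for the largest spectral norm of a $p\times q$ zero-one matrix with $m$ ones.

Let $\K(p,q,m)$ be the family of $m$-edge subgraphs of $K_{p,q}$ that are not complete bipartite. Bhattacharya, Friedland and Peled \cite{BFP} raised the following problem and proposed an answer.

\begin{problem}[Bhattacharya--Friedland--Peled \cite{BFP}]\label{prob:BFP}
Characterize the graphs with maximum spectral radius in $\K(p,q,m)$.
\end{problem}

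\begin{conj}[Bhattacharya--Friedland--Peled \cite{BFP}]\label{conj:BFP}
An extremal graph in Problem \ref{prob:BFP} arises from a complete bipartite graph by adding one vertex and the appropriate number of edges at that vertex.
\end{conj}

They studied the problem through chain graphs and proved the conjecture in some special cases. Chen, Fu, Kim, Stehr and Watts \cite{CFKSW} treated graphs that miss very few edges of $K_{p,q}$, and Liu and Weng \cite{LW} settled the range $m>pq-\min\{p,q\}$. Further cases are due to Cheng, Fan and Weng \cite{CFW}.

In 2022, Cheng, Liu and Weng \cite{CLW} found counterexamples with $m=p(q-k)$. For these parameters $K_{p,q}$ contains a complete bipartite graph with $m$ edges, and the examples depend on its exclusion from $\K(p,q,m)$. This leaves two questions. Does the conjectured structure hold when we maximize over \emph{all} $m$-edge subgraphs of $K_{p,q}$? And what is the answer to Problem \ref{prob:BFP} itself?

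\subsection{Main results}

We answer both questions for all values of the parameters. For $T>0$ and $\omega\le T^2/4$, put
\[
\Lambda(T,\omega):=\tfrac12\big(T+\sqrt{T^2-4\omega}\,\big).
\]
This is the larger root of $z(T-z)=\omega$, and it is strictly decreasing in $\omega$.

\begin{defn*}
Let $1\le w\le m$ and write $m=jw+r$ with $0\le r<w$. The graph $B_{w,m}$ consists of $K_{j,w}$ and one more vertex with $r$ neighbors in the part of size $w$. Its \emph{cost} is
\[
\omega(B_{w,m}):=j\,r\,(w-r).
\]
\end{defn*}

The graph $B_{w,m}$ is connected with parts of sizes $w$ and $\lceil m/w\rceil$, so it is immediate to decide whether it is contained in $K_{p,q}$. Our first result is the bipartite analogue of Rowlinson's theorem.

\begin{theorem}\label{thm:all}
Let $1\le m\le pq$, and let $\omega$ be the minimum cost of a graph $B_{w,m}$ contained in $K_{p,q}$. If $G$ is a subgraph of $K_{p,q}$ with $m$ edges, then
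\[
\lambda^2(G)\le \tfrac12\big(m+\sqrt{m^2-4\omega}\,\big),
\]
with equality if and only if $G$ is a graph $B_{w,m}$ of cost $\omega$.
\end{theorem}

In particular, Conjecture \ref{conj:BFP} holds whenever $m$ is not a product $st$ with $s\le p$ and $t\le q$. For the remaining values of $m$ we need the graphs of Cheng, Liu and Weng \cite{CLW}.

\begin{defn*}
Let $s\ge2$ and $t\ge3$. Start with $K_{s,t}$ and delete an edge $xy$, where $y$ is in the part of size $t$. Then attach a pendant edge to a vertex of that part other than $y$. The resulting graph $K^{\pm}_{s,t}$ has $st$ edges, and its \emph{cost} is
\[
\omega(K^{\pm}_{s,t}):=2st-2s-t-\tfrac12 .
\]
\end{defn*}

Our second result solves Problem \ref{prob:BFP}. We omit the trivial case $m=2$, in which the only graph in the family is a matching.

\begin{theorem}\label{thm:BFP}
Let $p,q\ge2$ and $3\le m<pq$. Consider the subgraphs of $K_{p,q}$ of the following two types:
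\begin{itemize}
\item[\rm (a)] $B_{w,m}$, where $w$ does not divide $m$;
\item[\rm (b)] $K^{\pm}_{s,t}$, where $st=m$.
\end{itemize}
The graphs with maximum spectral radius in $\K(p,q,m)$ are exactly the graphs of minimum cost in this list.
\end{theorem}

\noindent{\bf Remark.}
Thus Conjecture \ref{conj:BFP} fails precisely when the minimum cost is not an integer. For $(p,q,m)=(3,6,15)$, the list consists of $B_{6,15}$, of cost $18$, and $K^{\pm}_{5,3}$, of cost $16.5$. For $(p,q,m)=(10,10,65)$, the choices $w=7,8,9,10$ have costs $90,56,98,150$, so the extremal graph is $K_{8,8}$ with a pendant edge. Some arithmetic is unavoidable, since already equality in \eqref{eq:sqrt} depends on the divisors of $m$.

\subsection{An application to the least eigenvalue}

Constantine \cite{Con} proved that every $n$-vertex graph satisfies $\lambda_{\min}(G)\ge-\sqrt{\lfloor n^2/4\rfloor}$. Bell, Cvetkovi\'c, Rowlinson and Simi\'c \cite{BCRS} studied the minimum of $\lambda_{\min}$ when the size is also given. They showed that a minimizer among connected graphs is either bipartite or a join of two threshold graphs. Johnson and Sawikowska \cite{JS} considered all graphs with $n$ vertices and $m$ edges, and obtained structural properties together with some special cases. We solve the latter problem in the whole range in which bipartite graphs exist.

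For $1\le m\le n^2/4$, let $s$ be the largest integer in $[0,n/2]$ with $s(n-s)\le m$, and put $g:=m-s(n-s)$. If $s,g\ge1$, then $g\le n-2s-2$, and we define $J_{n,m}$ by placing a star $K_{1,g}$ inside the larger part of $K_{s,n-s}$.

\begin{theorem}\label{thm:least}
Let $1\le m\le n^2/4$. If $G$ has the minimum least eigenvalue among graphs with $n$ vertices and $m$ edges, then one of the following holds:
\begin{itemize}
\item[\rm (a)] apart from isolated vertices, $G=B_{w,m}$, where $w$ minimizes $\omega(B_{w,m})$ subject to $w+\lceil m/w\rceil\le n$;
\item[\rm (b)] $G=J_{n,m}$ and $1\le g\le (s+1)/4$.
\end{itemize}
\end{theorem}

\noindent{\bf Remark.}
One decides between (a) and (b) by comparing two explicit numbers. In (a), the least eigenvalue is $-\sqrt{\Lambda(m,\omega(B_{w,m}))}$. In (b), it is the least root of
\[
z^4-mz^2-2sgz+sg(n-s-g-1),
\]
the characteristic polynomial of the quotient matrix of $J_{n,m}$. Case (b) does occur. For even $n\to\infty$ and $m=n^2/4-8$, the quantity $m-\lambda_{\min}^2$ tends to $4$ in (a) and to $3$ in (b).

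\paragraph{Our approach.}
We follow the edge-spectral stability method of Li, Liu and Zhang \cite{LLZ}. For a forbidden almost-bipartite graph, they first use the fact that $\lambda^2$ is close to $m$ to place the extremal graph near a complete bipartite graph. They then move an edge between two incomplete vertices and re-optimize these two coordinates of the Perron vector, which leaves at most one incomplete vertex. Their estimates require $m$ to be large, and their switching step requires one side to be bounded. Neither is available here, so we prove exact substitutes for both steps.

For the first step, Lemma \ref{lem:stab} bounds $m-\lambda^2$ from below by a weighted edit distance to a complete bipartite graph, with equality for every $B_{w,m}$. A Schur complement lets us apply this bound to the vertices of small degree while the rest of the graph stays fixed; see Lemma \ref{lem:pack}. It follows that an extremal graph other than $B_{w,m}$ has a unique vertex of minimum degree on each side. For the second step, we move an edge between these two vertices. We try both directions and add the two gains, so no estimate of the Perron vector is needed; see Lemma \ref{lem:switch}. The graphs $K^\pm_{s,t}$ appear when the switch produces a complete bipartite graph.

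For Theorem \ref{thm:least}, the smallness of $m-\lambda_{\min}^2$ forces a non-bipartite minimizer to be $K_{s,n-s}$ plus a few edges. As in \cite{LLZ}, we then replace these edges by edges at a single vertex. We compare the two graphs by pairing a vector of one with a vector of the other, a device used by Rowlinson \cite{Row}.

\paragraph{Organization.}
Section \ref{sec:prelim} contains the stability inequality and other preliminaries. Theorems \ref{thm:all} and \ref{thm:BFP} are proved in Section \ref{sec:bip}, and Theorem \ref{thm:least} in Section \ref{sec:least}.

\paragraph{Notation.}
We call the vertices on the two sides of a bipartite graph \emph{rows} and \emph{columns}. For $\bm d=(d_1,\dots,d_a)$ with $d_1\ge\dots\ge d_a\ge1$, the \emph{chain graph} $G(\bm d)$ has $a$ rows and $d_1$ columns, and row $i$ is adjacent to columns $1,\dots,d_i$. We call $d_i$ the \emph{length} of row $i$. We write $w^{[j]}$ for $j$ entries equal to $w$, and we discard zero entries. Thus
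\[
B_{w,jw+r}=G(w^{[j]},r),\qquad K^{\pm}_{s,t}=G(t^{[s-1]},t-1,1).
\]
Interchanging rows and columns gives a chain graph with the same number of distinct row lengths. Let $\Gamma(\bm d)$ be the matrix with entries $\min\{d_i,d_j\}$. It is the Gram matrix of the rows of the biadjacency matrix, so its largest eigenvalue is $\lambda^2(G(\bm d))$. The all-ones vector is $\one$.

\section{Preliminary results}\label{sec:prelim}

The reduction to chain graphs goes back to \cite{BFP}. We include a proof, since complete bipartite graphs must be avoided.

\begin{lemma}\label{lem:chain}
If $m\ge3$ and $G$ has maximum spectral radius in $\K(p,q,m)$, then $G$ is a chain graph.
\end{lemma}

\begin{proof}
Suppose not. Embed $G$ in $K_{p,q}$, and let $M$ be its $a\times b$ biadjacency matrix, without zero rows or columns. Let $\bm d$ be the non-increasing sequence of row sums. Then $MM^{\top}\le\Gamma(\bm d)$ entrywise, and the two matrices differ because the neighborhoods of the rows are not nested. As $\Gamma(\bm d)$ is positive, the Perron--Frobenius theorem gives $\lambda(G)<\lambda(G(\bm d))$. Hence $G(\bm d)$ is complete bipartite, that is, all rows of $G$ have the same degree $d$. In the same way all columns have the same degree, and so $\lambda^2(G)=ad^2/b$.

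Since $G$ is not complete bipartite, $a\ge2$ and $d<b$. The graph $G'=G(d+1,d^{[a-2]},d-1)$ lies in $\K(p,q,m)$; when $d=1$, this uses $a=m\ge3$. The all-ones vector on its columns gives $\lambda^2(G')\ge(ad^2+2)/(d+1)>ad^2/b$, a contradiction.
\end{proof}

Fix an integer $w\ge1$ and a real number $\beta>0$. For a sequence $\bm c=(c_1,\dots,c_h)$ of integers in $[0,w]$, let $\bm f_i\in\{0,1\}^w$ be the indicator vector of $\{1,\dots,c_i\}$. Let $\mu_\beta(\bm c)$ be the largest eigenvalue of $\beta\one\one^{\top}+\sum_i\bm f_i\bm f_i^{\top}$. Equivalently, it is the largest eigenvalue of the Gram matrix of $\sqrt\beta\,\one,\bm f_1,\dots,\bm f_h$. For integer $\beta$ and non-increasing $\bm c$, it equals $\lambda^2(G(w^{[\beta]},\bm c))$. We also put
\[
\Phi(\bm c):=\sum_{i=1}^h c_i(w-c_i).
\]

\begin{lemma}[Exact edge-spectral stability]\label{lem:stab}
Let $T:=\beta w+\sum_ic_i$.
\begin{itemize}
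\item[\rm (a)] We have $\beta\Phi(\bm c)\le T^2/4$ and $\mu_\beta(\bm c)\le\Lambda\big(T,\beta\Phi(\bm c)\big)$.
\item[\rm (b)] If $\bm c=(w^{[j]},r)$, then $\mu_\beta(\bm c)=\Lambda\big(T,(\beta+j)r(w-r)\big)$.
\end{itemize}
\end{lemma}

\noindent{\bf Remark.}
Since $\Lambda(T,\omega)\le T-\omega/T$, part (a) shows that the $m$-edge graph $G=G(w^{[\beta]},\bm c)$ satisfies
\[
m-\lambda^2(G)\ge\frac{\beta w}{2m}\sum_i\min\{c_i,w-c_i\}.
\]
The sum counts the edge changes needed to make every row full or empty, after which the graph is complete bipartite. A bound of the shape (a), with a different second argument, appears in \cite{BFP}.

\begin{proof}
Let $\bm e=\one/\sqrt w$. The component of $\bm f_i$ along $\bm e$ has length $\alpha_i=c_i/\sqrt w$, and its component orthogonal to $\bm e$ has length $\gamma_i=\sqrt{c_i(w-c_i)/w}$. Let $\bm y$ be a unit vector whose corresponding components have lengths $y'$ and $y''$. Then
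\[
\beta\langle\one,\bm y\rangle^2+\sum_i\langle\bm f_i,\bm y\rangle^2\le\beta w\,(y')^2+\sum_i(\alpha_iy'+\gamma_iy'')^2 .
\]
Hence $\mu_\beta(\bm c)$ is at most the largest eigenvalue of
\[
Q=\begin{pmatrix}\beta w+\sum_i\alpha_i^2&\sum_i\alpha_i\gamma_i\\[2pt] \sum_i\alpha_i\gamma_i&\sum_i\gamma_i^2\end{pmatrix}.
\]
The trace of $Q$ is $T$, so $\det Q\le T^2/4$ and this eigenvalue is $\Lambda(T,\det Q)$. By the Cauchy--Schwarz inequality, $\det Q\ge\beta w\sum_i\gamma_i^2=\beta\Phi(\bm c)$. This proves (a).

For (b), we have $\mu_\beta(w^{[j]},r)=\mu_{\beta+j}(r)$. The latter is the largest eigenvalue of a $2\times2$ Gram matrix with trace $T$ and determinant $(\beta+j)r(w-r)$.
\end{proof}

The next lemma compares the second arguments in (a) and (b).

\begin{lemma}\label{lem:num}
Let $1\le v<w$ and $0\le c_i\le w-v$ for all $i$. If $\sum_ic_i=jw+r$ with $0\le r<w$, then
\[
\Phi(\bm c)\ge(w-r)(r+jv).
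\]
\end{lemma}

\begin{proof}
If $(j+1)v\ge w-r$, then
\[
\Phi(\bm c)\ge v(jw+r)=jv(w-r)+r(j+1)v\ge(w-r)(r+jv).
\]
Otherwise $r+jv<w-v$. The function $z(w-z)$ is concave, so moving two entries apart while keeping their sum does not increase $\Phi$. We do this until at most one entry lies strictly between $0$ and $w-v$. Apart from zeros, the sequence is then $((w-v)^{[j]},r+jv)$. Therefore
\begin{align*}
\Phi(\bm c)&\ge jv(w-v)+(r+jv)(w-r-jv)\\
&=(w-r)(r+jv)+jv(w-v-r-jv),
\end{align*}
and the last term is non-negative.
\end{proof}

Finally, we show that the cost ranks our candidates correctly.

\begin{lemma}\label{lem:cost}
Let $H$ be an $m$-edge graph of the form $B_{w,m}$ or $K^\pm_{s,t}$, and let $\mu=\lambda^2(H)$. Then $\mu\ge m/2$. Moreover, $\mu(m-\mu)=\omega(H)$ in the first case, and $|\mu(m-\mu)-\omega(H)|<\frac12$ in the second. Among these graphs, smaller cost means larger spectral radius, and equal cost means equal spectral radius.
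\end{lemma}

\begin{proof}
For $H=B_{w,m}$, Lemma \ref{lem:stab}(b) gives $\mu=\Lambda(m,\omega(H))$. Now let $H=K^\pm_{s,t}$. The matrix $\Gamma(t^{[s-1]},t-1,1)$ has rank $3$ and trace $m$. The sums of its principal minors of orders $2$ and $3$ are
\begin{equation}\label{eq:kappa}
\kappa=2(s-1)(t-1)+t-2=\omega(H)+\tfrac12,\qquad \tau=(s-1)(t-2)=\kappa-m+2.
\end{equation}
So $\mu$ is the largest root of $z^3-mz^2+\kappa z-\tau$, and it depends only on $m$ and $\omega(H)$. Since $H$ contains $K_{s-1,t}$, we have $\mu\ge(s-1)t\ge m/2$ and $0<\tau<\mu$. Thus $\mu(m-\mu)=\kappa-\tau/\mu$ lies strictly between the integers $\kappa-1$ and $\kappa$.

The costs of the graphs $B_{w,m}$ are integers, so the values $\mu(m-\mu)$ are ordered in the same way as the costs. The last assertion follows because $z(m-z)$ is strictly decreasing for $z\ge m/2$.
\end{proof}

\section{Bipartite graphs}\label{sec:bip}

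\subsection{Increasing the spectral radius by packing and switching}

We introduce two operations on chain graphs. Both keep the number of edges, and neither increases the number of rows or of columns. The first one packs the short rows into as few rows as possible.

\begin{lemma}[Packing]\label{lem:pack}
Let $G=G(d_1,\dots,d_a)$ and $1\le k\le a-2$. Put $w:=d_k$ and $v:=d_k-d_{k+1}$, and write $\sum_{i>k}d_i=jw+r$ with $0\le r<w$. If $kv\ge w$, then the graph $G':=G(d_1,\dots,d_k,w^{[j]},r)$ satisfies $\lambda(G')>\lambda(G)$.
\end{lemma}

\begin{proof}
Let $\mu=\lambda^2(G)$, $\bm c=(d_{k+1},\dots,d_a)$ and $\bm c'=(w^{[j]},r)$. We first replace the top $k$ rows by one weighted row of length $w$.

The matrix $\Gamma_0:=\Gamma(d_1,\dots,d_k)$ is a proper principal submatrix of the positive matrix $\Gamma(d_1,\dots,d_a)$. Hence its spectral radius is less than $\mu$. Every entry of $\Gamma_0$ is at least $w$, so $kw<\mu$ and
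\[
\theta:=\one^{\top}(\mu I-\Gamma_0)^{-1}\one=\sum_{i\ge0}\frac{\one^{\top}\Gamma_0^i\one}{\mu^{i+1}}\ge\sum_{i\ge0}\frac{k(kw)^i}{\mu^{i+1}}=\frac{k}{\mu-kw}.
\]
Consequently, there is a real number $\beta$ with $k\le\beta<\mu/w$ and $\theta=\beta/(\mu-\beta w)$.

For $\bm z\in\{\bm c,\bm c'\}$, consider the two matrices
\[
\mu I-\begin{pmatrix}\Gamma_0&\one\bm z^{\top}\\ \bm z\one^{\top}&\Gamma(\bm z)\end{pmatrix}
\qquad\text{and}\qquad
\mu I-\begin{pmatrix}\beta w&\sqrt\beta\,\bm z^{\top}\\ \sqrt\beta\,\bm z&\Gamma(\bm z)\end{pmatrix}.
\]
The first block matrix is $\Gamma(d_1,\dots,d_k,\bm z)$, and the second has largest eigenvalue $\mu_\beta(\bm z)$. In both differences the upper left block is positive definite, and its Schur complement is $\mu I-\Gamma(\bm z)-\theta\bm z\bm z^{\top}$. So one difference is singular, or positive semidefinite, if and only if the other is. Taking $\bm z=\bm c$ gives $\mu=\mu_\beta(\bm c)$. Taking $\bm z=\bm c'$ shows that $\lambda^2(G')>\mu$ if and only if $\mu_\beta(\bm c')>\mu$.

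By Lemma \ref{lem:stab}, it now suffices to prove
\begin{equation}\label{eq:goal}
\beta\Phi(\bm c)>(\beta+j)r(w-r).
\end{equation}
If $j=0$, then $\Phi(\bm c)=rw-\sum_ic_i^2>r(w-r)$, because $\bm c$ has at least two positive entries. If $j\ge1$, then Lemma \ref{lem:num} gives
\[
\beta\Phi(\bm c)\ge\beta r(w-r)+j(w-r)\beta v,
\]
and \eqref{eq:goal} follows from $\beta v\ge kv\ge w>r$.
\end{proof}

The second operation moves one edge between the last row and the last column. We write $(i,j)$ for the pair formed by row $i$ and column $j$.

\begin{lemma}[Switching]\label{lem:switch}
Let $G=G(d_1,\dots,d_a)$ have at least three distinct row lengths. Put $b:=d_1$ and $\ell:=d_a$, and let $k$ be the number of rows of length $b$. Suppose that $d_{k+1}=b-1$ and $d_{a-1}>\ell$. Then at least one of
\[
G_1:=G-(a,\ell)+(k+1,b),\qquad G_2:=G-(k,b)+(a,\ell+1)
\]
has larger spectral radius than $G$.
\end{lemma}

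\begin{proof}
Let $\lambda=\lambda(G)$, and let $x_1\ge\dots\ge x_a>0$ and $y_1\ge\dots\ge y_b>0$ be the entries of the Perron vector on the rows and the columns. Rows $k$ and $k+1$ differ only in column $b$, and columns $\ell$ and $\ell+1$ differ only in row $a$. Hence
\begin{equation}\label{eq:diff}
\lambda(x_k-x_{k+1})=y_b,\qquad\lambda(y_\ell-y_{\ell+1})=x_a.
\end{equation}
As there are three distinct row lengths, $\ell\le b-2$ and $k\le a-2$. So row $a$ and column $b$ are non-adjacent in each of $G,G_1,G_2$, and these graphs agree once the two vertices are deleted.

For $H\in\{G,G_1,G_2\}$, we evaluate the quadratic form of $A_H-\lambda I$ on a vector that agrees with the Perron vector of $G$ outside these two vertices. If the neighbors in $H$ of one of them have total weight $S$, we give it weight $S/\lambda$. The terms involving this vertex then sum to $S^2/\lambda$. For $H=G$ we recover the Perron vector, and the value of the form is $0$. The values $D_1$ and $D_2$ for $G_1$ and $G_2$ therefore satisfy
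\begin{align*}
\lambda D_1&=(\lambda x_a-y_\ell)^2+(\lambda y_b+x_{k+1})^2-\lambda^2x_a^2-\lambda^2y_b^2,\\
\lambda D_2&=(\lambda x_a+y_{\ell+1})^2+(\lambda y_b-x_k)^2-\lambda^2x_a^2-\lambda^2y_b^2.
\end{align*}
Adding these identities and using \eqref{eq:diff}, we obtain
\[
\lambda(D_1+D_2)=\big(x_k^2+x_{k+1}^2-2x_a^2\big)+\big(y_\ell^2+y_{\ell+1}^2-2y_b^2\big).
\]
This is positive, since $x_k>x_{k+1}\ge x_a$ and $y_\ell>y_{\ell+1}\ge y_b$. Thus some $D_i$ is positive, and then $\lambda(G_i)>\lambda$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:all} and \ref{thm:BFP}}

\begin{proof}[{\bf Proof of Theorem \ref{thm:BFP}}]
The family $\K(p,q,m)$ is non-empty, as we may choose $m$ edges that include exactly three edges of some $4$-cycle. Let $G$ be a member with maximum spectral radius. All graphs in the list belong to $\K(p,q,m)$, so by Lemma \ref{lem:cost} it suffices to show that $G$ is in the list. We assume that $G$ is not of the form $B_{w,m}$, and prove that it is of the form $K^\pm_{s,t}$.

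By Lemma \ref{lem:chain}, we may write $G=G(d_1,\dots,d_a)$. Put $b:=d_1$ and $\ell:=d_a<b$. Let $k$ be the number of rows of length $b$, let $u$ be the number of rows of length $\ell$, and put $v:=b-d_{k+1}$. Interchanging rows and columns exchanges the triples
\[
(b,k,v)\quad\text{and}\quad(a,\ell,u).
\]
Since $G$ is not of the form $B_{w,m}$, we have
\begin{equation}\label{eq:two}
a-k\ge2\qquad\text{and}\qquad b-\ell\ge2.
\end{equation}
By the choice of $G$, every $m$-edge subgraph of $K_{a,b}$ with spectral radius greater than $\lambda(G)$ is complete bipartite.

\begin{claim}\label{cl:block}
If $v\ge2$, then $kv<b$. If $u\ge2$, then $\ell u<a$.
\end{claim}

\begin{poc}
By symmetry, we only prove the first statement. Suppose that $v\ge2$ and $kv\ge b$. Let $\bm c=(d_{k+1},\dots,d_a)$, and write its sum as $jb+r$ with $0\le r<b$. By \eqref{eq:two} and Lemma \ref{lem:pack}, the graph $G(b^{[k+j]},r)$ has larger spectral radius than $G$. So it is complete bipartite, which means that $r=0$ and $j\ge1$.

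Put $s:=k+j\ge2$. All entries of $\bm c$ are less than $b$, so $j<a-k$ and $s+1\le a$. Also $b\ge v+1\ge3$. Hence $K^\pm_{s,b}\in\K(p,q,m)$. Let $\mu=\lambda^2(G)$ and $\mu'=\lambda^2(K^\pm_{s,b})$, so that $\mu\ge\mu'\ge m/2$. By Lemma \ref{lem:stab}(a) with $w=b$ and $\beta=k$, together with Lemma \ref{lem:cost} and \eqref{eq:kappa},
\[
k\Phi(\bm c)\le\mu(m-\mu)\le\mu'(m-\mu')<2(s-1)(b-1)+b-2.
\]
On the other hand, $\Phi(\bm c)\ge vjb$ and $kj\ge k+j-1=s-1$. Using $v\ge2$ and $kv\ge b$, we get
\[
k\Phi(\bm c)\ge kvj(b-1)+kvj\ge2(s-1)(b-1)+b,
\]
a contradiction.
\end{poc}

\begin{claim}\label{cl:three}
The graph $G$ has at least three distinct row lengths.
\end{claim}

\begin{poc}
Otherwise $a=k+u$ and $b=\ell+v$, and \eqref{eq:two} gives $u,v\ge2$. By Claim \ref{cl:block},
\[
(k-1)v\le\ell-1\qquad\text{and}\qquad(\ell-1)u\le k-1.
\]
These inequalities force $k=\ell=1$, so $G=G(v+1,1^{[u]})$. By symmetry, we may assume $u\le v$. Then $G':=G(v+1,u)$ belongs to $\K(p,q,m)$, and Lemma \ref{lem:stab} gives
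\[
\lambda^2(G)\le\Lambda(m,uv)<\Lambda\big(m,u(v+1-u)\big)=\lambda^2(G'),
\]
a contradiction.
\end{poc}

\begin{claim}\label{cl:unit}
We have $u=v=1$.
\end{claim}

\begin{poc}
By symmetry, it suffices to rule out $u\ge2$. In that case, put $k':=a-u$, $w:=d_{k'}$ and $v':=w-\ell\ge1$. Claim \ref{cl:three} gives $k'\ge2$ and $w<b$. Claim \ref{cl:block} gives $k'\ge(\ell-1)u+1\ge2\ell-1$. Hence $k'\ge\max\{2,2\ell-1\}\ge\ell+1$, and
\[
k'v'\ge(\ell+1)v'\ge\ell+v'=w.
\]
So Lemma \ref{lem:pack} applies to the last $u$ rows and yields a graph with larger spectral radius. This graph still has rows of the two different lengths $b$ and $w$. It is therefore not complete bipartite, a contradiction.
\end{poc}

By Claims \ref{cl:three} and \ref{cl:unit}, Lemma \ref{lem:switch} applies to $G$. Hence $G_1$ or $G_2$ is complete bipartite. Interchanging rows and columns exchanges their roles, so we may assume that $G_1$ is complete bipartite. Its row lengths are
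\[
b^{[k+1]},\ d_{k+2},\dots,d_{a-1},\ \ell-1,
\]
and each of them must be $0$ or $b$. This forces $k=a-2$ and $\ell=1$. Therefore $G=G(b^{[a-2]},b-1,1)$, where $a,b\ge3$ by Claim \ref{cl:three}. In other words, $G=K^\pm_{a-1,b}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:all}}]
The graphs $B_{w,m}$ of cost $0$ are exactly the complete bipartite graphs with $m$ edges. If $K_{p,q}$ contains one of them, then the theorem is \eqref{eq:sqrt}. Otherwise $p,q\ge2$ and $3\le m<pq$, and $\K(p,q,m)$ consists of all $m$-edge subgraphs of $K_{p,q}$. The graph $K^\pm_{s,t}$ is connected with parts of sizes $s+1$ and $t$. If $K_{p,q}$ contained it for some $s,t$ with $st=m$, then $K_{p,q}$ would contain $K_{s,t}$ as well. So the list in Theorem \ref{thm:BFP} has no graph of type (b), and the result follows from that theorem and Lemma \ref{lem:cost}.
\end{proof}

\section{The least eigenvalue}\label{sec:least}

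\begin{proof}[{\bf Proof of Theorem \ref{thm:least}}]
Let $\rho:=-\lambda_{\min}(G)$, and let $\bm x$ be a unit eigenvector for $-\rho$. The spectrum of a bipartite graph is symmetric, so every bipartite graph with $m$ edges and at most $n$ vertices has spectral radius at most $\rho$.

Put $U:=\{i:x_i>0\}$, $W:=V(G)\setminus U$, $a:=|U|$ and $b:=|W|$. Changing the sign of $\bm x$ if necessary, we may assume that $a\le n/2$. Let $H$ consist of the edges of $G$ between $U$ and $W$. Then
\begin{equation}\label{eq:cut}
\rho=-2\sum_{ij\in E(G)}x_ix_j\le2\sum_{ij\in E(H)}|x_i||x_j|\le\lambda(H)\le\sqrt{ab}.
\end{equation}

Suppose first that $ab\ge m$. Extend $H$ to a bipartite graph $H'$ with $m$ edges between $U$ and $W$. Then $\rho\le\lambda(H)\le\lambda(H')\le\rho$. So $H'$ has maximum spectral radius among the $m$-edge subgraphs of $K_{a,b}$, and $H'=B_{w,m}$ for some $w$ by Theorem \ref{thm:all}. This graph is connected apart from isolated vertices, so $\lambda(H)=\lambda(H')$ forces $H=H'$. Since $G$ has only $m$ edges, $G=B_{w,m}$, and (a) follows from Lemma \ref{lem:cost}.

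From now on, suppose that $ab<m$. Then $\rho^2<m$, so no complete bipartite graph with at most $n$ vertices has $m$ edges. In particular, $s\ge1$ and $g\ge1$. Since $s(n-s)<m\le\lfloor n^2/4\rfloor$, we also have $s+1\le n/2$.

\begin{claim}\label{cl:near}
We have $a=s$, $b\ge s+2$, $g\le(s+1)/4$ and $\rho>2g$. Moreover, $\bm x$ has no zero entry, and $G$ contains all edges between $U$ and $W$.
\end{claim}

\begin{poc}
Put $w:=s+1$ and $f:=w(n-w)-m=n-2s-1-g$. The choice of $s$ gives $f\ge1$, so $B_{w,m}$ has at most $n$ vertices. Let $r$ be the remainder of $m$ modulo $w$. Then $r>0$, as $B_{w,m}$ is not complete bipartite, and $w-r\le f$. The all-ones vector on the part of size $w$ shows that $\lambda^2(B_{w,m})\ge m-r(w-r)/w$. Together with \eqref{eq:cut}, this gives
\begin{equation}\label{eq:deficit}
m-ab\le m-\rho^2\le\frac{r(w-r)}{w}\le\min\Big\{\frac{s+1}{4},\,f\Big\}.
\end{equation}
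As $a\le n/2$ and $ab<m$, we have $a\le s$. If $a\le s-1$, then $m-ab\ge g+n-2s+1>f$, contrary to \eqref{eq:deficit}. Hence $a=s$, $b=n-s\ge s+2$ and $g=m-ab\le(s+1)/4$.

By \eqref{eq:deficit}, we have $\rho^2>s(b-1)>s^2$, and so $\rho>s\ge2g$. If $\bm x$ vanished at a vertex, necessarily in $W$, then we could omit this vertex in \eqref{eq:cut} and obtain $\rho^2\le s(b-1)$. Thus $\bm x$ has no zero entry. Finally, $G$ has an edge inside $U$ or $W$, because $m>ab$. If an edge between $U$ and $W$ were missing, then exchanging the two would strictly decrease $\bm x^{\top}A_G\bm x$, contrary to the choice of $G$.
\end{poc}

Let $F$ be the spanning subgraph of $G$ formed by the $g$ edges inside $U$ and $W$. We need to show that these edges form a star in $W$. As $\rho>g$, the matrix $I+A_F/\rho$ is positive definite. Define
\[
\bm z:=(I+A_F/\rho)^{-1}\one,\qquad L_U:=\sum_{i\in U}(1-z_i),\qquad L_W:=\sum_{i\in W}(1-z_i).
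\]

\begin{claim}\label{cl:flat}
Every vertex $i$ satisfies $z_i>0$ and $1-d_F(i)/\rho\le z_i\le1$, with $z_i=1$ only if $i$ is isolated in $F$. Moreover,
\begin{equation}\label{eq:join}
\rho^2=(s-L_U)(b-L_W).
\end{equation}
\end{claim}

\begin{poc}
Let $S_U$ and $S_W$ be the sums of $|x_i|$ over $U$ and $W$. The eigenvalue equation says that $\rho|x_i|+\sum_{j\in N_F(i)}|x_j|$ equals $S_W$ for $i\in U$, and equals $S_U$ for $i\in W$. Since $F$ has no edge between $U$ and $W$, we get $|x_i|=S_Wz_i/\rho$ on $U$ and $|x_i|=S_Uz_i/\rho$ on $W$. Hence $\bm z$ is positive, and the bounds follow from $z_i=1-\rho^{-1}\sum_{j\in N_F(i)}z_j$. Summing over $U$ and $W$ gives $\rho S_U=S_W(s-L_U)$ and $\rho S_W=S_U(b-L_W)$. Multiplying these yields \eqref{eq:join}.
\end{poc}

If $F^*$ is a star $K_{1,g}$ together with isolated vertices, then the vector $\bm z^*:=(I+A_{F^*}/\rho)^{-1}\one$ equals $1$ at the isolated vertices. At the leaves and at the center it equals, respectively,
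\[
\alpha:=\frac{\rho(\rho-1)}{\rho^2-g}\in(0,1)\qquad\text{and}\qquad\gamma:=\frac{\rho(\rho-g)}{\rho^2-g}=\alpha\Big(1-\frac{g-1}{\rho-1}\Big).
\]
Put $L^*:=\sum_i(1-z_i^*)$. This number does not depend on the number of isolated vertices.

\begin{claim}\label{cl:star}
We have $L_U+L_W\ge L^*$, with equality only if the edges of $F$ form a star.
\end{claim}

\begin{poc}
Equality is clear for a star, so suppose that the edges of $F$ do not form one. Then $g\ge2$, and all degrees in $F$ are at most $g-1$. Choose a vertex $o$ with $z_o$ minimum. For this computation only, add $g$ new isolated vertices to $F$; the vector $\bm z$ equals $1$ on them. Form a star $F^*$ by replacing each edge that avoids $o$ with an edge from $o$ to a separate new vertex. The equations defining $\bm z$ and $\bm z^*$ give
\[
\rho\,(L_U+L_W-L^*)=\rho\,\big(\one^{\top}\bm z^*-\one^{\top}\bm z\big)=(\bm z^*)^{\top}(A_F-A_{F^*})\bm z.
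\]
By Claim \ref{cl:flat}, a removed edge $ij$ adds to the right-hand side the amount
\[
z_i^*z_j+z_j^*z_i\ge\alpha(z_i+z_j)\ge\alpha\Big(z_o+1-\frac{g-1}{\rho}\Big).
\]
The edge replacing it subtracts the strictly smaller amount $\alpha z_o+\gamma=\alpha\big(z_o+1-\frac{g-1}{\rho-1}\big)$. At least one edge is replaced, so the right-hand side is positive.
\end{poc}

Put $S:=b-L^*$. By Claims \ref{cl:near} and \ref{cl:flat}, we have $L_U\ge0$ and $L_W\le2g/\rho<1<b-s$. Claim \ref{cl:star} and \eqref{eq:join} now give
\begin{equation}\label{eq:final}
sS\ge s(b-L_U-L_W)=\rho^2+L_U(b-s-L_W)\ge\rho^2.
\end{equation}
Define a vector $\bm y$ on $J_{n,m}$ as follows. It equals $S/\rho$ on the part of size $s$, and it equals $-\bm z^*$ on the part of size $b$, where $\bm z^*$ belongs to the star in that part. The entries of $\bm z^*$ sum to $S$, so
\[
\bm y^{\top}(A_{J_{n,m}}+\rho I)\bm y=\frac{sS^2}{\rho}-\frac{2sS^2}{\rho}+\rho S=\frac{S}{\rho}\,(\rho^2-sS).
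\]
The left-hand side is non-negative, because $\lambda_{\min}(J_{n,m})\ge-\rho$. As $S>0$, equality holds throughout \eqref{eq:final}. Thus the edges of $F$ form a star and $L_U=0$. By Claim \ref{cl:flat}, this star lies in $W$. Hence $G=J_{n,m}$, and (b) holds.
\end{proof}

\section{Concluding remarks}

We have determined the $m$-edge subgraphs of $K_{p,q}$ with maximum spectral radius, both when complete bipartite graphs are admitted and when they are excluded; see Theorems \ref{thm:all} and \ref{thm:BFP}. This led to the graphs with minimum least eigenvalue for $m\le n^2/4$; see Theorem \ref{thm:least}. We close with two problems that our results do not settle.

The first concerns connected graphs, the setting of \cite{BCRS}. If $m>(n-1)^2/4$, then a bipartite graph with $m$ edges needs all $n$ vertices. The extremal graphs above are then connected, and they also solve the connected problems. For smaller $m$, the packing operation may create isolated vertices, and each of them costs an edge to reconnect.

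\begin{problem}
Let $G$ have maximum spectral radius among connected bipartite graphs with $n$ vertices and $m$ edges. Is $G$ always obtained from some $B_{w,m'}$ by attaching pendant edges at a single vertex?
\end{problem}

The proof of Theorem \ref{thm:least} starts from a bipartite graph with $\lambda^2$ close to $m$. Above $n^2/4$ edges there is no such graph, so a different stability statement is needed.

\begin{problem}
For $m>n^2/4$, determine the graphs with $n$ vertices and $m$ edges whose least eigenvalue is minimum.
\end{problem}

\end{document}
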